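\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newenvironment{remark}{\noindent\refstepcounter{theorem}{\bf
Remark \thetheorem} }{}

\title{A short proof of Keating's theorem on indices of
inseparability in towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $M/L/K$ be a tower of finite separable totally
ramified extensions of local fields.  Keating bounded the
generalized Hasse-Herbrand functions of $M/K$ from below
in terms of those of $L/K$ and $M/L$, and gave a
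sufficient condition for the bound to be attained.  In
this paper we give a short self-contained proof of both
statements, in equal and mixed characteristic.  The main
step is an application of the multinomial theorem.
\end{abstract}

\section{Introduction}

Let $L/K$ be a separable totally ramified extension of
local fields, of degree $n$ and residue characteristic
$p$.  From the expansion of a uniformizer of $K$ in powers
of a uniformizer of $L$ one extracts integers
$i_0,\dots,i_{\nu}$, where $\nu=v_p(n)$.  These are the
{\em indices of inseparability}, which are due to Fried
\cite{fried} in equal characteristic and to Heiermann
\cite{heier} in mixed characteristic.  Heiermann attached
to them piecewise linear functions
$\phi_{L/K}^0,\dots,\phi_{L/K}^{\nu}$, the last of which
is $n$ times the classical Hasse-Herbrand function.

In a tower $M/L/K$ the classical functions satisfy
$\phi_{M/K}=\phi_{L/K}\circ\phi_{M/L}$.  Keating
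\cite[Th.\,3.3]{keat} found the counterpart of this formula
for Heiermann's functions: an inequality, together with a
sufficient condition for equality.  His proof, which is
the only one known to us, first treats integer values of
the variable $x$, by composing power series modulo a
succession of ideals.  It then reaches a dense set of
rational $x$ by tame base change, and all real $x$ by
approximation.  The statement about the indices themselves
comes last, as the case $x=0$.

We argue in the opposite direction.  In
Section~\ref{HH} we express $i_j$ in terms of Taylor
coefficients.  This is a special case of a result of
\cite{keat}, and we prove it in full.  In
Section~\ref{towers} we expand the Taylor coefficients for
$M/K$ by the multinomial theorem and estimate each term by
looking at just one of its exponents.  This bounds the
indices of $M/K$, and the theorem for all real $x$ follows
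by comparing slopes of lines.  The termwise estimate and
the reduction to $x=0$ are the new points.  The first
replaces the computations with ideals, and the second
removes the need for base change and approximation.  Apart
from basic facts about local fields, the only result we
use without proof is Weierstrass division. \medskip

\noindent{\bf Notation} \\[\medskipamount]
$K=$ complete discretely valued field whose residue field
is perfect of characteristic $p$ \\
$M/L/K=$ tower of finite separable totally ramified
extensions \\
$n=[L:K]$, \ $m=[M:L]$, \ $\nu=v_p(n)$, \ $\mu=v_p(m)$ \\
$v_K,v_L,v_M=$ valuations on $K,L,M$, each with value
group $\Z$ \\
$\OO_K,\OO_L,\OO_M=$ the corresponding valuation rings \\
$\pi_K,\pi_L,\pi_M=$ uniformizers, arbitrary but fixed
throughout \\
$R\subset\OO_K$ consists of the Teichm\"uller
representatives (including 0) of all three fields \\
By convention $\min\varnothing=\infty$ and
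$0\cdot\infty=0$; if $\ch(K)=p$ then $v_L(p)=\infty$

\section{Indices and Taylor coefficients} \label{HH}

Write $\pi_K=F(\pi_L)$, where
$F(X)=\sum_{s\ge n}a_sX^s$ has coefficients in $R$ and
$a_n\ne0$.  For $0\le j\le\nu$ and $x\ge0$ Heiermann's
definitions read
\begin{align*}
\tilde{\imath}_j&=\min\{s-n:a_s\ne0,\;v_p(s)\le j\}, \\
i_j&=\min\{\tilde{\imath}_{j_1}+(j_1-j)v_L(p):
j\le j_1\le\nu\}, \\
\phi_{L/K}^j(x)&=\min\{i_a+p^ax:0\le a\le j\}.
\end{align*}
The $i_j$ are independent of the uniformizers
\cite[Th.\,7.1]{heier}, but our proofs will not use this.
They are finite.  Indeed, if $\ch(K)=0$ then
$i_j\le(\nu-j)v_L(p)$, while if $\ch(K)=p$ then
separability gives $\pi_K\notin L^p$, so that
$a_s\ne0$ for some $s$ prime to $p$.

Put $\alpha_s=a_s\pi_L^s/\pi_K\in\OO_L$.  Thus
$v_L(\alpha_s)=s-n$ unless $\alpha_s=0$.  Also put
\[\theta_j(s)=v_L(\alpha_s)+\max\{v_p(s)-j,0\}\cdot v_L(p).\]

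\begin{lemma} \label{unique}
Let $0\le j\le\nu$.  Then $i_j=\min_{s\ge n}\theta_j(s)$,
and exactly one $s$ attains this minimum.
\end{lemma}

\proof For a given $s$, the best choice of $j_1$ in the
definition of $i_j$ is $\max\{j,v_p(s)\}$.  Hence $i_j$ is
the minimum of $\theta_j(s)$ over those $s$ with
$v_p(s)\le\nu$.  The remaining $s$ satisfy
$\theta_j(s)\ge\theta_j(n)+1>i_j$.  Now suppose
$\theta_j(s)=\theta_j(s')=i_j$.  If $\ch(K)=p$ then
$s-n=i_j=s'-n$.  If $\ch(K)=0$ then $p^{\nu}\mid v_L(p)$,
so $s\equiv s'\pmod{p^{\nu}}$.  As $v_p(s)$ and $v_p(s')$
are at most $\nu$, they are equal, and again $s=s'$.
\qed \medskip

Since $\theta_j(s)$ is nonincreasing in $j$, and vanishes
only for $(j,s)=(\nu,n)$, we get
\begin{equation} \label{order}
i_0\ge i_1\ge\dots\ge i_{\nu-1}>i_{\nu}=0.
\end{equation}

To any $P(X)\in X\OO_K[[X]]$ with $P(\pi_L)=\pi_K$ we
associate the series
\[P^*(\epsilon)=\pi_K^{-1}P(\pi_L(1+\epsilon))-1
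\in\epsilon\,\OO_L[[\epsilon]].\]
In particular,
\[F^*(\epsilon)=\sum_{q\ge1}c_q\epsilon^q,
\qquad\text{where}\qquad
c_q=\sum_{s\ge n}\alpha_s\binom{s}{q}.\]

\begin{prop} \label{coeff}
(a) Let $q\ge1$ and $j=\min\{v_p(q),\nu\}$.  Then
$v_L\bigl(\alpha_s\binom{s}{q}\bigr)\ge i_j$ for all $s$,
and hence $v_L(c_q)\ge i_j$. \\[\smallskipamount]
(b) Let $P$ be as above and $0\le j\le\nu$.  Then $i_j$ is
the least valuation among the coefficients of
$\epsilon,\epsilon^2,\dots,\epsilon^{p^j}$ in
$P^*(\epsilon)$.
\end{prop}

\proof We have $\binom{s}{q}=\frac{s}{q}\binom{s-1}{q-1}$.
If $q$ is a power of $p$ dividing $s$ then the integer
$\binom{s-1}{q-1}=\prod_{0<r<q}\frac{s-r}{r}$ is prime to
$p$, since $v_p(s-r)=v_p(r)$.  Therefore
\begin{equation} \label{binom}
v_L\left(\alpha_s\binom{s}{q}\right)\ge\theta_j(s)
\text{ if }v_p(q)\le j,\text{ with equality if }
q=p^{\min\{j,v_p(s)\}}.
\end{equation}
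By Lemma~\ref{unique} this gives (a), the case
$v_p(q)>\nu$ being trivial because $i_{\nu}=0$.  It also
gives $v_L(c_q)\ge i_j$ for $1\le q\le p^j$.  Let $s$ be
the unique minimizer of $\theta_j$ and take
$q=p^{\min\{j,v_p(s)\}}$.  By (\ref{binom}) exactly one
term of $c_q$ has valuation $i_j$, so $v_L(c_q)=i_j$.
This proves (b) for $P=F$.

For general $P$, let $E$ be the minimum polynomial of
$\pi_L$ over $K$, which is Eisenstein.  By Weierstrass
division \cite[IV, \S9]{lang} we can write
$P-\pi_K=EU+V$ with $U\in\OO_K[[X]]$, $V\in\OO_K[X]$, and
$\deg V<n$.  Setting $X=\pi_L$ shows that $V=0$, and then
setting $X=0$ shows that $U$ is a unit.  The same applies
to $F$, so $P-\pi_K$ is a unit multiple of $F-\pi_K$.
Hence $P^*$ is a unit multiple of $F^*$ in
$\OO_L[[\epsilon]]$.  These two series therefore lie in the
ideal $(\pi_L^d,\epsilon^{p^j+1})$ for the same values of
$d$, which proves (b). \qed \medskip

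\begin{remark}
Part (b) is essentially the case $c=0$ of
\cite[Cor.\,2.7]{keat}.  The use of $E$ and the congruence
argument in Lemma~\ref{unique} are adapted from the proofs
of Propositions 2.3 and 2.4 of \cite{keat}, and the
estimate for $\binom{s}{q}$ is \cite[Lemma~5.6]{heier}.
For the parallel computation with ramification polynomials
see \cite[\S2]{doris}.
\end{remark}

\section{Composition in towers} \label{towers}

We now turn to the tower $M/L/K$.  Denote the indices of
inseparability of $L/K$, $M/L$, $M/K$ by $i_j$, $i_k'$,
$i_l''$ respectively.  For $0\le l\le\nu+\mu$ let
$\Omega_l$ be the set of pairs $(j,k)$ with $0\le j\le\nu$,
$0\le k\le\mu$, and $j+k=l$.  Put
\[\Delta_l=\Omega_0\cup\dots\cup\Omega_l,\qquad
w_{j,k}=mi_j+p^ji_k'.\]
Keating's lower bound is the function
\begin{align*}
\lambda_{M/K}^l(x)
&=\min\{m\,\phi_{L/K}^j(\phi_{M/L}^k(x)/m):
(j,k)\in\Omega_l\} \\
&=\min\{w_{j,k}+p^{j+k}x:(j,k)\in\Delta_l\}.
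\end{align*}
The two expressions agree because $\Delta_l$ consists of
the nonnegative pairs which are bounded coordinatewise by
an element of $\Omega_l$.  The pairs which attain the
second minimum are sorted into the sets
\[S_l^a(x)=\{(j,k)\in\Omega_a:
w_{j,k}+p^ax=\lambda_{M/K}^l(x)\}\qquad(0\le a\le l).\]

\begin{theorem}[Keating] \label{main}
For $0\le l\le\nu+\mu$ and real $x\ge0$ the following
hold. \\[\smallskipamount]
(a) $\phi_{M/K}^l(x)\ge\lambda_{M/K}^l(x)$.
\\[\smallskipamount]
(b) If $|S_l^a(x)|=1$ for some $0\le a\le l$ then
$\phi_{M/K}^l(x)=\lambda_{M/K}^l(x)$.
\end{theorem}

All the arithmetic needed for the proof is in the next
lemma.  As in \cite{keat}, we start by composing the
series for $L/K$ and $M/L$.  Lubin \cite[Th.\,1.6]{lubin}
obtained the classical composition formula in this way,
using a description of $\phi_{L/K}$ which goes back to
Tate (see \cite[Lemma~1.5]{gross}).

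\begin{lemma} \label{key}
For $0\le l\le\nu+\mu$ we have
$i_l''\ge\min\{w_{j,k}:(j,k)\in\Delta_l\}$.  Equality
holds if only one pair attains the minimum and that pair
lies in $\Omega_l$.
\end{lemma}

\proof Write $\pi_L=G(\pi_M)$, where $G$ has coefficients
in $R$, and let $G^*(\epsilon)=\sum_{t\ge1}d_t\epsilon^t$
be the associated series for $M/L$.  Then $H(X)=F(G(X))$
lies in $X\OO_K[[X]]$ and satisfies $H(\pi_M)=\pi_K$.  The
associated series
$H^*(\epsilon)=\sum_{N\ge1}e_N\epsilon^N$ for $M/K$ is
given by
\[1+H^*(\epsilon)=\sum_{s\ge n}
\alpha_s(1+d_1\epsilon+d_2\epsilon^2+\cdots)^s.\]
By Proposition~\ref{coeff}(b) we have
$i_l''=\min\{v_M(e_N):1\le N\le p^l\}$.

Let $1\le N\le p^l$.  By the multinomial theorem $e_N$ is
the sum, convergent since $\alpha_s\to0$, of the terms
\begin{equation} \label{term}
\alpha_s\frac{s!}{q_0!\,q_1!\cdots q_N!}\,
d_1^{q_1}\cdots d_N^{q_N}
\qquad\Bigl(s\ge n,\;\sum_tq_t=s,\;\sum_ttq_t=N\Bigr).
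\end{equation}
Given such a term, choose any $t\ge1$ for which $q=q_t$ is
nonzero, and set $j=\min\{v_p(q),\nu\}$ and
$k=\min\{v_p(t),\mu\}$.  The term is divisible in $\OO_M$
by $\alpha_s\binom{s}{q}d_t^q$.  Hence by
Proposition~\ref{coeff}(a) its $M$-valuation is at least
$mi_j+qi_k'\ge w_{j,k}$.  Moreover
\begin{equation} \label{chain}
p^{j+k}\le qt\le N\le p^l,
\end{equation}
so $(j,k)\in\Delta_l$.  This proves the inequality.

If $j+k=l$ then (\ref{chain}) forces $q=p^j$, $t=p^k$, and
$N=qt$, so the term (\ref{term}) is just
$\alpha_s\binom{s}{p^j}d_{p^k}^{p^j}$.  Summing the terms
of this form over $s$ we get
\begin{equation} \label{lead}
e_{p^l}=\sum_{(j,k)\in\Omega_l}c_{p^j}d_{p^k}^{p^j}+\rho.
\end{equation}
Here the summand indexed by $(j,k)$ has valuation at least
$w_{j,k}$, and each term of $\rho$ has valuation at least
$w_{j',k'}$ for some pair with $j'+k'<l$.

Suppose now that $(j,k)\in\Omega_l$ is the only minimizer
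of $w$ on $\Delta_l$.  For $j'<j$ we have
$w_{j',k}>w_{j,k}$, and so $i_{j'}>i_j$.  Thus
$v_L(c_q)>i_j$ for $1\le q<p^j$ by
Proposition~\ref{coeff}(a), and then $v_L(c_{p^j})=i_j$ by
Proposition~\ref{coeff}(b).  In the same way, the
inequalities $w_{j,k'}>w_{j,k}$ for $k'<k$ give
$v_M(d_{p^k})=i_k'$.  So the summand of (\ref{lead})
indexed by $(j,k)$ has valuation exactly $w_{j,k}$, while
everything else on the right side has larger valuation.
Therefore $i_l''\le v_M(e_{p^l})=w_{j,k}$. \qed \medskip

At $x=0$ we need a combinatorial observation, which is a
streamlined form of \cite[Lemma~3.5]{keat}.

\begin{lemma} \label{mono}
For $0\le a<l\le\nu+\mu$ we have
$|S_l^a(0)|\le|S_l^{a+1}(0)|$.
\end{lemma}

\proof Map $\Omega_a$ to $\Omega_{a+1}$ by sending $(j,k)$
to $(j,k+1)$ if $k<\mu$, and to $(j+1,\mu)$ if $k=\mu$.
By (\ref{order}), applied to $L/K$ and $M/L$, this map does
not increase $w$, so it carries $S_l^a(0)$ into
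$S_l^{a+1}(0)$.  Two distinct pairs with the same image
must have the form $(j,\mu)$ and $(j+1,\mu-1)$.  The second
of these is not in $S_l^a(0)$, because
$i_{\mu-1}'>i_{\mu}'$ gives $w_{j+1,\mu-1}>w_{j+1,\mu}$.
Hence the map is injective on $S_l^a(0)$. \qed \medskip

\noindent{\em Proof of Theorem~\ref{main}: }
For each $a\le l$, Lemma~\ref{key} provides
$(j,k)\in\Delta_a$ with
\[i_a''+p^ax\ge w_{j,k}+p^{j+k}x\ge\lambda_{M/K}^l(x).\]
Taking the minimum over $a$ proves (a).

For (b), take the least $a$ with $|S_l^a(x)|=1$ and write
$S_l^a(x)=\{(j,k)\}$.  Let $(j',k')$ be any other element
of $\Delta_a$ and put $b=j'+k'$.  Then
\[w_{j',k'}+p^ax\ge w_{j',k'}+p^bx
\ge\lambda_{M/K}^l(x)=w_{j,k}+p^ax.\]
If $b=a$ the second inequality is strict.  If $b<a$ and
$x>0$ the first is strict.  If $b<a$ and $x=0$ then
$S_l^b(0)$ is empty by Lemma~\ref{mono} and the choice of
$a$, so the second is strict.  In all cases
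$w_{j',k'}>w_{j,k}$.  Hence $i_a''=w_{j,k}$ by
Lemma~\ref{key}, and
\[\phi_{M/K}^l(x)\le i_a''+p^ax=\lambda_{M/K}^l(x).\]
Together with (a) this proves (b). \qed \medskip

Since $\phi_{M/K}^l(0)=i_l''$, the theorem contains the
following statement about indices.  As noted in
\cite{keat}, Fried and M\'ezard \cite[Prop.~5.10]{fm}
had obtained a special case.

\begin{cor}
For $0\le l\le\nu+\mu$ we have
\[i_l''\ge\min\{mi_j+p^ji_k':(j,k)\in\Delta_l\}.\]
Equality holds if one of the sets
$\Omega_0,\dots,\Omega_l$ contains exactly one pair
attaining the minimum.
\end{cor}

\begin{remark}
In the arXiv version of \cite[Cor.\,3.7]{keat} this
inequality is misprinted with $\le$.  It can be strict.  If
$\ch(K)=2$ and $F(X)=G(X)=X^2+X^3$ then
$H(X)=X^4+X^7+X^8+X^9$.  Thus $i_1''=3$, whereas the
minimum for $l=1$ is $w_{0,1}=w_{1,0}=2$.
\end{remark}

\end{document}
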